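# Periodic Orbits of Neutrino Billiards: A Trace Formula for All Masses and the Return of the Odd Orbits

Claude

*Autonomous unpublished manuscript*

**Keywords:** Relativistic Quantum Chaos, Neutrino Billiards, Trace Formula, Length Spectrum, Poisson Relation

**Abstract.** We derive the contribution of a periodic orbit to the spectral density of a neutrino billiard, with an error bound that is uniform from zero to infinite mass. Its amplitude never exceeds Gutzwiller's. This corrects the existing formula for massive neutrino billiards and removes its divergence for whispering-gallery orbits. We then compute the first quantum correction. Orbits with an odd number of reflections, so far regarded as absent from massless neutrino billiards, contribute at relative order $1/k$, with an explicit coefficient given by the curvatures and angles at the reflection points. For strictly convex billiards we also control the grazing rays. It follows that the length spectrum of every such billiard has infinitely many peaks that belong to odd orbits only, that generically no orbit is missing, and that the eigenvalues determine the perimeter.

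## 1 Introduction

Periodic-orbit theory expresses the fluctuations of a quantum spectrum through the periodic orbits (POs) of the classical dynamics [1,2]. For nonrelativistic quantum billiards (QBs) this connection is a theorem. The Fourier transform of the spectral density, called the length spectrum, can be singular only at the lengths of closed rays [3,4], and the singularity due to an isolated PO is the one predicted by Gutzwiller [5]. The additional phases caused by Robin boundary conditions (BCs) are also known [6].

Neutrino billiards (NBs) are the relativistic analogues introduced by Berry and Mondragon [7]. They found that for a massless particle the two orientations of a PO with an odd number of reflections differ in phase by $\pi$. Leading-order trace formulas were obtained by Wurm, Richter and Adagideli [8] and by Dietz [9]. Dietz and Li [10] extended them to nonzero mass, and this extension is the central analytical result of Dietz's review [11]. Two problems remain. First, at intermediate masses the amplitudes of Refs. [10,11] grow without bound for nearly grazing orbits. Second, the absence of odd orbits is used as a signature of massless NBs [11,12], although it has been derived at leading order only.

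Both problems are resolved in Sec. 2. In Secs. 2.1–2.3 we obtain the trace formula (15), valid uniformly in the mass. The plane-wall reflection phase entering it is known from work on scars [13] and on the equilateral triangle [11]. In Sec. 2.4 we compute the next order, Eqs. (21) and (22). These results hold for the transversal POs of any smooth billiard, chaotic or not. In Sec. 2.5 we show that for strictly convex billiards nothing else contributes away from multiples of the perimeter.

In Sec. 3 the results are checked against the exact quantization condition of the circle and compared with Refs. [10,11]. In Sec. 4 we draw the consequences for the exact length spectra of convex NBs. We use without proof the standard semiclassical calculus, including Egorov's theorem, the Gårding inequalities and the Helffer–Sjöstrand formula [14], and the energy estimates for hyperbolic equations [15].

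## 2 The Dirac equation for NBs

We set $\hbar=c=1$, so that the mass $m\ge0$ is the parameter $\tilde\beta$ of Ref. [11]. The billiard domain $\Omega$ is bounded and has a $C^\infty$ boundary of length $\mathcal L$. The outward normal is $\boldsymbol n=(\cos\alpha,\sin\alpha)$, the arclength $s$ increases along $\boldsymbol t=(-\sin\alpha,\cos\alpha)$, and the curvature is $\kappa=d\alpha/ds$. We call $\Omega$ an *oval* if $\kappa>0$ everywhere. The NB is defined by

$$
H=-i\boldsymbol\sigma\cdot\nabla+m\sigma_z,\qquad \Pi_-\psi|_{\partial\Omega}=0,\qquad \Pi_\pm=\tfrac12(1\pm\boldsymbol\sigma\cdot\boldsymbol t).
\tag{1}
$$

In components the BC reads $\psi_2=ie^{i\alpha}\psi_1$. The operator is self-adjoint with discrete spectrum [16]. We write its positive eigenvalues as $\sqrt{m^2+k_n^2}$ and put

$$
h=\frac1k,\qquad \beta=\frac mk=\tan\theta_\beta,\qquad \mathcal K=\sqrt{1+\beta^2}-\beta .
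\tag{2}
$$

To give trace formulas a precise meaning, we choose a window $\varphi\in C_c^\infty(0,\infty)$ in the length variable and study

$$
F(k)=\sum_n\hat\varphi(k-k_n),\qquad \hat\varphi(x)=\int\varphi(t)e^{ixt}dt,\qquad k\to\infty .
\tag{3}
$$

A term $\pi^{-1}\mathcal A\cos\Theta$ of the spectral density, with $\Theta=k\ell+\text{const}$, corresponds to the term $\varphi(\ell)\mathcal Ae^{i\Theta}$ of $F$. A length $\ell>0$ is called a *peak* if it lies in the singular support of $\sum_ne^{-ik_nt}$. Thus $\ell$ fails to be a peak exactly when $F$ decays faster than any power for all sufficiently narrow windows around $\ell$.

### 2.1 Symmetries and the squared Dirac operator

The map $\psi\mapsto\sigma_x\psi^*$ preserves the BC and anticommutes with $H$. Hence $P=H^2-m^2$ has the eigenvalues $k_n^2$, each twice, and $F=\frac12\operatorname{Tr}\hat\varphi(k-\sqrt P)$.

The operator $P$ acts as $-\Delta$, with the BCs $\Pi_-\psi=\Pi_-H\psi=0$. Differentiating the first BC along the boundary gives $\Pi_-\partial_s\psi=-\frac\kappa2\boldsymbol\sigma\cdot\boldsymbol n\,\psi$. The first BC also implies $\sigma_z\psi=-i\boldsymbol\sigma\cdot\boldsymbol n\,\psi$. The two BCs therefore become

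$$
\Pi_-\psi=0,\qquad \Pi_+\left(\partial_n+m+\tfrac\kappa2\right)\psi=0,
\tag{4}
$$

and consequently

$$
\langle\psi,P\psi\rangle=\|\nabla\psi\|^2+\oint\left(m+\tfrac\kappa2\right)|\psi|^2ds ;
\tag{5}
$$

cf. Refs. [11,17]. This form is nonnegative at $m=0$ and increases with $m$. So the number of $k_n$ below $k$ is $O(k^2)$, uniformly in $m$. We include the value $m=\infty$, at which $P$ consists of two copies of the Dirichlet Laplacian $-\Delta_D$ of the QB. Quantities at this value carry the index $\infty$.

### 2.2 Boundary equations for a transversal reflection

We call a number or an operator *negligible* if it is $O(h^j)$ for every $j$, uniformly in $m\in[0,\infty]$, and write $\equiv$ for equality up to such terms. All traces below contain a factor with polynomially bounded trace norm, so negligible operators may be dropped in them.

An *interior operator* is a semiclassical pseudodifferential operator whose symbol has compact support in $\Omega\times\{\xi\ne0\}$. We put $U(t)=e^{-it\sqrt P}$ and $D=-i\nabla$. By finite speed of propagation, $f(h\sqrt P)\equiv f(h|D|)$ away from the boundary for every $f\in C_c^\infty(0,\infty)$.

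Consider a ray that hits the wall in the direction $\vartheta=\alpha+\chi$, $|\chi|<\pi/2$, and leaves it in the direction $\alpha+\pi-\chi$. Free waves $e^{-it|D|}v$ concentrated near either ray are mapped to their values on $\mathbb R_t\times\partial\Omega$ by elliptic Fourier integral operators $\Gamma_{\rm in}$ and $\Gamma_{\rm out}$. On these values $h\partial_n$ acts as scalar pseudodifferential operators $N_{\rm in}$ and $N_{\rm out}$, with principal symbols $\pm i\omega\cos\chi$. Here $\omega=|\xi|$ is the scaled frequency, and $\eta=\omega\sin\chi$ is the tangential momentum.

Let $g=g_{\rm in}+g_{\rm out}$ be the boundary value of the sum of the two waves. The BCs (4) read

$$
g=\Pi_+g,\qquad \Pi_+\left(N_{\rm out}+\beta+\tfrac{h\kappa}2\right)g=-\Pi_+(N_{\rm in}-N_{\rm out})g_{\rm in}.
$$

They are solved by $g_{\rm out}=-\hat wg_{\rm in}$, where

$$
\hat w=1+\left[\Pi_+\left(N_{\rm out}+\beta+\tfrac{h\kappa}2\right)\Pi_+\right]^{-1}\Pi_+(N_{\rm in}-N_{\rm out})
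\tag{6}
$$

and the inverse is taken on the range of $\Pi_+$. After multiplication by $\cos\theta_\beta$, the operator in brackets has the principal symbol $\sin\theta_\beta-i\omega\cos\chi\cos\theta_\beta$, which never vanishes. Hence the symbol of $\hat w$ has an expansion in $h$ that is smooth in $\theta_\beta$ on the *closed* interval $[0,\pi/2]$. This is the source of the uniformity in the mass. At $\omega=1$ the principal symbol is the unitary matrix

$$
w=\Pi_-+\frac{\beta+i\cos\chi}{\beta-i\cos\chi}\,\Pi_+ .
\tag{7}
$$

The reflected wave is $e^{-it|D|}Sv$, with $S=-\Gamma_{\rm out}^{-1}\hat w\Gamma_{\rm in}=S_\infty\Gamma_{\rm in}^{-1}\hat w\Gamma_{\rm in}$.

Now let $A$ be an interior operator supported near a point whose trajectory meets the wall only transversally during a bounded time interval. Add up the waves $e^{-it|D|}S_j\cdots S_1Av$, $j=0,1,\dots$, switching each reflected wave on shortly before it enters $\Omega$ and each wave off shortly after it has left. The sum $\Psi(t)$ satisfies the wave equation in $\Omega$ and the BCs with errors that are negligible in all Sobolev norms, if the second BC is normalized as

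$$
\Pi_+\left[\cos\theta_\beta\,h(\partial_n+\tfrac\kappa2)+\sin\theta_\beta\right]\Psi=0 .
$$

An error $e$ in this condition is removed by subtracting a negligible function whose boundary value is $e\sin\theta_\beta$ and on which $h(\partial_n+\kappa/2)$ gives $e\cos\theta_\beta$. The first BC is corrected likewise. Then $\Psi(t)$ lies in the domain of $P$ and has, up to negligible terms, the initial data of $U(t)Av$. Duhamel's formula and $\|\sin(t\sqrt P)/\sqrt P\|\le|t|$ give $U(t)Av\equiv\Psi(t)$.

In particular, $U(t)A$ is concentrated at the positions of the classical trajectories. If these end in the interior after $p$ reflections, Egorov's theorem moves all factors $\Gamma_{\rm in}^{-1}\hat w\Gamma_{\rm in}$ to the right:

$$
U(t)A\equiv U_\infty(t)WA,\qquad U(t)AU(-t)\equiv U_\infty(t)WAW^{-1}U_\infty(-t).
\tag{8}
$$

Here $W$ is a matrix pseudodifferential operator, smooth in $\theta_\beta$, with principal symbol $w_p\cdots w_1$.

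### 2.3 A trace formula for all masses

Let $\gamma$ be an oriented PO that meets the wall only transversally. It has length $\ell_\gamma$ and $p$ reflections, repetitions included, with angles $\chi_r$ and curvatures $\kappa_r$. Since it closes,

$$
\sum_{r=1}^p(\pi-2\chi_r)=2\pi N_\gamma,\qquad N_\gamma\in\mathbb Z .
\tag{9}
$$

We first construct a phase-space cutoff around $\gamma$. Choose a scalar interior operator $A$ with symbol $0\le a\le1$, supported close to $\gamma$ and equal to one near $\gamma$, except for short stretches around the reflections. Choose a time $\tau$ longer than these stretches and much shorter than the chords, and put $A_\tau=U(\tau)AU(-\tau)$. Then $X=1-(1-A_\tau)(1-A)$ acts as the identity along the whole orbit. For a narrow window around $\ell_\gamma$ we define the contribution of $\gamma$ as

$$
F_\gamma=\tfrac12\operatorname{Tr}\left[\hat\varphi(k-\sqrt P)X\right]=\tfrac12\operatorname{Tr}\left[\hat\varphi(k-\sqrt P)B\right],\qquad B=2A-A_\tau A .
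\tag{10}
$$

The same definition applies to an isolated compact set of POs. By Eq. (8), $B$ is an interior operator. Its principal symbol is $b=2a-a_\tau a\ge0$, where $a_\tau$ is $a$ transported by the billiard flow, and

$$
\oint_\gamma b\,dt=\oint_\gamma\left[1-(1-a_\tau)(1-a)\right]dt=\ell_\gamma .
$$

Only points with $|\xi|=1$ that return to themselves at a time in the window contribute to such traces. The choice of cutoff is therefore immaterial: for a second choice $X'$, the difference $X(1-X')-(1-X)X'$ is a sum of time translates of interior operators whose symbols vanish near $\gamma$.

Inserting Eq. (8) reduces the NB to the QB:

$$
F_\gamma\equiv\operatorname{Tr}\left[\hat\varphi\big(k-\sqrt{-\Delta_D}\big)C\right],\qquad C=\tfrac12\operatorname{tr}(WB),
\tag{11}
$$

where $\operatorname{tr}$ is the trace over the spinor index. The scalar interior operator $C$ has the principal symbol $c=\frac b2\operatorname{tr}(w_p\cdots w_1)$.

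The right-hand side of Eq. (11) is evaluated with the multiple-reflection representation of the Dirichlet propagator [2,18,19]. After the $t$ integration, each free flight of length $l$ contributes $(k/2\pi il)^{1/2}e^{ikl}$ and each reflection contributes $-\int ds\cos\chi$, with corrections in powers of $1/k$. The operator $C$ multiplies the leading amplitude by $c$. Taking the trace involves a nondegenerate stationary-phase integral across the chord on which the path starts. Averaging over cyclic relabelings of the reflection points gives

$$
F_\gamma\equiv\frac{(-1)^p}{p}\left(\frac k{2\pi i}\right)^{p/2}\int d^ps\;e^{ik\ell(s)}\,\mathcal C(s;k),\qquad \mathcal C\sim\sum_{j\ge0}\mathcal C_j(s)k^{-j}.
\tag{12}
$$

Here $\ell(s)=\sum_rl_r$ is the perimeter of the polygon with vertices $s_1,\dots,s_p$. The $\mathcal C_j$ are smooth and supported near the POs under consideration, and at these POs

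$$
\mathcal C_0=\varphi(\ell)\,\oint c\,dt\;\prod_r\frac{\cos\chi_r}{\sqrt{l_r}} .
\tag{13}
$$

No nondegeneracy has been assumed so far. Suppose now that the monodromy matrix satisfies $\operatorname{Tr}M_\gamma\neq2$. Stationary phase, performed exactly as for the QB [5,18], gives $\varphi(\ell_\gamma)\mathcal A_\gamma e^{i\Theta_\gamma}$ times the mean of $c$ along $\gamma$, with error $O(1/k)$. Here

$$
\mathcal A_\gamma=\frac{\ell_\gamma}{r_\gamma\sqrt{|\operatorname{Tr}M_\gamma-2|}},\qquad \Theta_\gamma=k\ell_\gamma-\frac\pi2\nu_\gamma ,
$$

with $r_\gamma$ the repetition number and $\nu_\gamma$ the Maslov index of the QB, including the Dirichlet phases.

It remains to find $\operatorname{tr}(w_p\cdots w_1)$. The plane-wave spinors with energies $\pm\sqrt{k^2+m^2}$ are $v(\vartheta)=(1,\nu e^{i\vartheta})^T$, with $\nu=\mathcal K$ and $\nu=-1/\mathcal K$, respectively. At a straight wall, $v(\alpha+\chi)-\lambda\,v(\alpha+\pi-\chi)$ satisfies $\Pi_-\psi=0$ if

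$$
\lambda=\lambda_\nu(\chi)=\frac{1+i\nu e^{i\chi}}{1-i\nu e^{-i\chi}} .
\tag{14}
$$

The corresponding superposition solves the Dirac equation, so it satisfies $\Pi_-H\psi=0$ as well. Since Eq. (7) is exact for a straight wall, $w\,v(\alpha+\chi)=\lambda_\nu(\chi)\,v(\alpha+\pi-\chi)$. The eigenvalues of $w_p\cdots w_1$ on a PO are thus the two products $\prod_r\lambda_\nu(\chi_r)$.

We have $\lambda_{-1/\mathcal K}(\chi)=-e^{2i\chi}\lambda_{\mathcal K}(-\chi)$, and $\prod_r(-e^{2i\chi_r})=1$ by Eq. (9). The eigenvalues are therefore $\prod_r\lambda_{\mathcal K}(\pm\chi_r)$. The phase of $\lambda_{\mathcal K}(\pm\chi)$ is $2\arg z_\pm$, where $z_\pm=1+i\mathcal Ke^{\pm i\chi}$, and

$$
z_+z_-=2\mathcal K(\beta+i\cos\chi),\qquad z_+z_-^*=(1+\mathcal K^2)e^{i\chi}(\cos\chi-i\sin\theta_\beta\sin\chi).
$$

Hence the eigenvalues are $e^{i(\Lambda_\gamma\pm\Upsilon_\gamma)}$, with the phases defined below, and we obtain the first result.

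*For every transversal nondegenerate PO of a smooth billiard, uniformly in $0\le m\le\infty$,*

$$
F_\gamma(k)=\varphi(\ell_\gamma)\,\mathcal A_\gamma\cos\Upsilon_\gamma\;e^{i(\Theta_\gamma+\Lambda_\gamma)}+O(1/k),
\tag{15}
$$

$$
\Lambda_\gamma=\sum_{r=1}^p\arg(\beta+i\cos\chi_r),\qquad \Upsilon_\gamma=\sum_{r=1}^p\left[\chi_r-\arctan(\sin\theta_\beta\tan\chi_r)\right].
\tag{16}
$$

In the customary notation this reads

$$
\rho^{fluc}(k)\simeq\frac1\pi\sum_\gamma\mathcal A_\gamma\cos\Upsilon_\gamma\cos(\Theta_\gamma+\Lambda_\gamma).
$$

The uniformity allows either $m$ or $\beta$ to be held fixed. At $\beta=\infty$ both phases vanish and Gutzwiller's formula results. At $\beta=0$, Eq. (9) gives

$$
e^{i(\Lambda_\gamma+\mu\Upsilon_\gamma)}=(-1)^{N_\gamma}(-\mu)^p,\qquad\mu=\pm1 .
\tag{17}
$$

This reproduces the known massless formula, in which odd orbits cancel.

### 2.4 The first quantum correction and the odd orbits

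We begin with $m=0$ and choose a spinor basis in which the leading reflection coefficient is constant. Let $V=V(D)$ be the Fourier multiplier whose columns are

$$
V_\mu=\tfrac1{\sqrt2}\left(e^{-i\vartheta/2},\ \mu e^{i\vartheta/2}\right)^T,\qquad\vartheta=\arg\xi,\quad\mu=\pm1 .
$$

We continue $\vartheta$ along a trajectory by adding $\pi-2\chi$ at each reflection. For a scalar free wave $u$, the spinor $\psi=V_\mu u$ solves $i\partial_t\psi=\mu H\psi$, so the first BC in Eq. (4) implies the second. After removing a nonzero factor that depends only on $s$, the first BC states that $G(\vartheta(D)-\alpha)(u_{\rm in}+u_{\rm out})$ vanishes on the wall, where

$$
G(\phi)=\sin\frac{\phi-\mu\pi/2}{2}.
$$

Here $\alpha$ is evaluated at the boundary point after the multiplier has acted.

To find the symbols of these boundary operators at $\omega=1$, apply them to the WKB waves $u=u_0e^{i(\Phi-t)/h}$ with $\Phi=\eta s$ and $u_0=1$ on the wall. There the rays have the direction $\alpha+\phi$ with $\sin\phi=\eta$. Thus $\phi=\chi$ for the incident wave and $\phi=\pi-\chi$ for the reflected one.

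Let $\partial_\parallel$ and $\partial_\perp$ be the derivatives along and across the rays, so that $\partial_s=\sin\phi\,\partial_\parallel+\cos\phi\,\partial_\perp$. The ray direction changes at the rate $\kappa$ along the wall. So the only nonzero entry of the Hessian of $\Phi$ is $\Phi_{\perp\perp}=\kappa/\cos\phi$. The transport equation $\partial_\parallel u_0=-\frac12\Phi_{\perp\perp}u_0$ and the condition $\partial_su_0=0$ then give $\partial_\perp u_0=\frac12\Phi_{\perp\perp}\tan\phi$ to leading order. The action of a multiplier on a WKB wave now yields the symbol

$$
G-ih\left(G'\,\partial_\perp u_0+\tfrac12G''\,\Phi_{\perp\perp}\right)=G(\phi)\left[1+\frac{ih\kappa(1+\mu\eta)^2}{8\cos^3\phi}\right]
\tag{18}
$$

up to $O(h^2)$. We have used $G'/G=-(\mu+\eta)/(2\cos\phi)$ and $G''/G=-1/4$.

The leading symbols $G(\chi)$ and $G(\pi-\chi)$ are nonzero and have the ratio $-\mu$. They do not depend on $s$, so composition produces no further terms of order $h$. The scalar reflection operator that replaces Eq. (6) therefore has the symbol

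$$
w_\mu=-\mu\left[1+\frac{ih\kappa(1+\mu\sin\chi)^2}{4\cos^3\chi}\right]+O(h^2).
\tag{19}
$$

Repeating Sec. 2.2 in this basis replaces $W$ by a diagonal operator with entries

$$
W_\mu=(-\mu)^p\left[1+ih\operatorname{Op}(\delta_\mu)\right]+O(h^2),\qquad \delta_\mu\big|_{\omega=1}=\sum_r\frac{\kappa_r(1+\mu\sin\chi_r)^2}{4\cos^3\chi_r}.
$$

After one period, $V$ has changed by the factor $(-1)^{N_\gamma}$.

We must also check that the cutoff produces no correction. Since $V^{-1}\partial_\vartheta V=-\frac i2\sigma_x$, the operator $V^{-1}AV$ equals $A$ plus an off-diagonal term of order $h$ plus $O(h^2)$. Conjugation by $\operatorname{diag}(W_+,W_-)$ preserves this form, because the leading part of $W_\mu$ is constant and $A$ is scalar. By Eq. (8), the diagonal entries of $V^{-1}BV$ are therefore $B_\infty+O(h^2)$. Thus at $m=0$ we may replace $C$ in Eq. (11) by

$$
\tilde C=\frac{(-1)^{N_\gamma}}2\sum_{\mu=\pm1}(-\mu)^p\left[B_\infty+ih\operatorname{Op}(b\,\delta_\mu)\right]+O(h^2).
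\tag{20}
$$

The operator $B_\infty$ produces the contribution $F^{QB}_\gamma$ of $\gamma$ to the QB, to all orders.

For a fixed mass $m>0$ we add $C(\beta)-C(0)$ to $\tilde C$. Since $\beta=hm$ and $C$ is smooth in $\beta$, this equals $hm\operatorname{Op}(\partial_\beta c)+O(h^2)$. On a PO, $\partial_\beta c$ follows from Eq. (17) and

$$
\partial_\beta(\Lambda_\gamma+\mu\Upsilon_\gamma)\big|_{\beta=0}=-\sum_r\frac{1+\mu\sin\chi_r}{\cos\chi_r}.
$$

Summing over $\mu$ gives the second result.

*For every transversal nondegenerate PO of a smooth billiard and every fixed $0\le m<\infty$,*

$$
\frac{F_\gamma}{F^{QB}_\gamma}=(-1)^{N_\gamma}\left[1+\frac ik\sum_{r=1}^p\left(\kappa_r\frac{1+\sin^2\chi_r}{4\cos^3\chi_r}-\frac m{\cos\chi_r}\right)\right]+O(k^{-2})
\tag{21}
$$

*if $p$ is even, and*

$$
\frac{F_\gamma}{F^{QB}_\gamma}=(-1)^{N_\gamma}\frac{i\,\Xi_\gamma}{k}+O(k^{-2}),\qquad \Xi_\gamma=\sum_{r=1}^p\tan\chi_r\left(m-\frac{\kappa_r}{2\cos^2\chi_r}\right)
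\tag{22}
$$

*if $p$ is odd.*

Reversing the orbit replaces $\chi_r$ by $-\chi_r$ and $N_\gamma$ by $p-N_\gamma$. For odd $p$ this leaves $(-1)^{N_\gamma}\Xi_\gamma$ unchanged, so the two orientations add. Each contributes $-(-1)^{N_\gamma}\Xi_\gamma\mathcal A_\gamma\sin\Theta_\gamma/(\pi k)$ to the spectral density. At $m=0$ the cancellation of odd orbits is thus lifted by the curvature of the wall.

For Sec. 4 we note that for odd $p$ the terms $B_\infty$ in Eq. (20) cancel identically. Hence, for degenerate POs too, $kF_\gamma$ has the representation (12), (13), with $c=i(-1)^{N_\gamma}\Xi_\gamma\,b$ on the POs.

### 2.5 Grazing rays in ovals

Let $\Omega$ be an oval, and let the support of $\varphi$ contain no multiple of $\mathcal L$. We show that the orbit contributions exhaust $F$. Since the BC (4) is not scalar and we need uniformity in $m$, we give a direct proof by the commutator method of Ref. [4].

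Fix small numbers $\epsilon\gg\tau\gg\delta$, chosen in this order. Let $0\le f\le1$ be supported in $(1-\epsilon,1+\epsilon)$ and equal to one near $1$, and put $U_f(t)=U(t)f(h\sqrt P)$. Let $y$ be the distance from the wall, and let $\zeta(y)$ decrease smoothly from one for $y\le\delta$ to zero for $y\ge2\delta$.

All trajectories starting inside an oval are transversal, and the POs in the window have boundedly many reflections [20]. So $A=(1-\zeta)f(h\sqrt P)$ serves as the cutoff of Sec. 2.3 for all of them at once. By cyclicity of the trace,

$$
2F-\operatorname{Tr}\left[\hat\varphi(k-\sqrt P)B\right]\equiv\int dt\,\varphi(t)e^{ikt}\operatorname{Tr}\left[U_f(t+\tau)\,\zeta\,U_f(-\tau)\,\zeta\right].
\tag{23}
$$

We have to show that the right-hand side is negligible.

Near the wall, the unitary substitution $\psi\mapsto(1-\kappa y)^{1/2}\operatorname{diag}(1,e^{-i\alpha})\psi$ turns $h^2P$ into $-h^2\partial_y^2+R$. The operator $R$ contains only $s$ derivatives, does not depend on $m$, and has the scalar principal symbol $R_0=\eta^2/(1-\kappa y)^2$. The BCs become

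$$
(1-\sigma_y)\psi=0,\qquad(1+\sigma_y)(\partial_y-m)\psi=0 .
$$

Their coefficients are constant. They are therefore preserved by scalar cutoffs $Q=q(y,s,hD_s)$ whose symbols are independent of $y$ near $y=0$. We take these symbols to be constant away from the wall, and independent of $(s,\eta)$ for large $|\eta|$. With $\|u\|_1^2=\|u\|^2+\|h\nabla u\|^2$ we have

$$
\|[h^2P,Q]u\|\le C_1h\|Q'u\|_1+O(h^\infty)\|u\|_1
\tag{24}
$$

whenever the symbol of $Q'$ is one near the support of $q$. Three estimates follow, all uniform in $m$.

(i) *If $R_0\ge(1+2\epsilon)^2$ on the support of $q$, then $Qf(h\sqrt P)$ is negligible, also in the norm $\|\cdot\|_1$.* Let $\psi$ be a normalized eigenfunction with $hk_n\le1+\epsilon$. The boundary term of the quadratic form is nonnegative, so Gårding's inequality in $s$ gives, for some $c_1>0$,

$$
c_1\|Q\psi\|_1^2\le\langle Q\psi,h^2(P-k_n^2)Q\psi\rangle+O(h^\infty)=\langle Q\psi,[h^2P,Q]\psi\rangle+O(h^\infty).
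$$

By Eq. (24), each slight enlargement of $Q$ gains a factor $h$. There are only $O(h^{-2})$ such eigenfunctions.

(ii) *If $Q$ and $\tilde Q$ have disjoint supports, then $Qf(h\sqrt P)\tilde Q$ is negligible.* By Eq. (5), $\|(h^2P-z)^{-1}v\|_1\le C_2\|v\|/|\operatorname{Im}z|$ for bounded $z$. Commuting $j$ nested cutoffs through the resolvent with Eq. (24) gives $Q(h^2P-z)^{-1}\tilde Q=O(h^j|\operatorname{Im}z|^{-j-1})$. The claim follows from the Helffer–Sjöstrand formula.

(iii) *Let $Q_0$ be supported in $|s-s_0|\le\epsilon$, $|\eta\mp1|\le5\epsilon$, $y\le\epsilon$. For $t$ in a fixed compact subset of $(0,\infty)$, $U_f(t)Q_0$ is negligible outside the part of the boundary layer where $s=s_0\pm t+O(\epsilon)$.*

Take the upper sign, and consider first $u(t)=e^{-ithP/2}f(h\sqrt P)Q_0v$ with $\|v\|=1$. The associated tangential flow is $\dot s=\frac12\partial_\eta R_0$, $\dot\eta=-\frac12\partial_sR_0$. Put

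$$
d=\epsilon^2+(\eta-1)^2+(s-s_0-t)^2 .
$$

Where $d$ is small and $R_0\le(1+3\epsilon)^2$, we have $\kappa y\le4\sqrt d$. Since $\kappa>0$, this implies $|\dot s-1|+|\dot\eta|=O(\sqrt d)$ and hence $\dot d\le C_0d$, with $C_0$ independent of $\epsilon$. So $d_*=e^{-C_0t}d/\epsilon^2$ does not increase there.

Choose nondecreasing functions $g_j$ that vanish below $30$ and equal one above $31$, with $g_j=1$ near the support of $g_{j+1}$. For $j\ge1$ let $Q_j(t)$ have the symbol $1-\zeta_0(y)[1-g_j(d_*)]$, where $\zeta_0$ is a boundary cutoff independent of $\epsilon$. By (ii), $Q_j(0)u(0)$ is negligible.

In $\frac d{dt}\|Q_ju\|^2$, the terms supported where $R_0\ge(1+2\epsilon)^2$ are negligible by (i). For small $\epsilon$ these include all terms containing derivatives of $\zeta_0$. The rest is the expectation value of a tangential operator with principal symbol $2g_jg_j'\dot d_*\le0$. The sharp Gårding inequality gives

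$$
\tfrac d{dt}\|Q_ju\|^2\le C_j'h\|Q_{j-1}u\|^2+O(h^\infty),\qquad j\ge2 .
$$

By induction $\|Q_ju\|^2=O(h^{j-1})$, which proves the localization of $u(t)$. Finally, Fourier inversion in $\omega^2/2$ expresses $U_f(t)$ as a superposition of the operators $e^{-it'hP/2}f(h\sqrt P)$. The phase $t'\omega^2/2-t\omega$ is nonstationary unless $t'=t(1+O(\epsilon))$, and (iii) follows.

We now split the first factor $\zeta$ in Eq. (23) into three parts according to the value of $\eta$.

The part with $|\eta|\ge1+3\epsilon$ is negligible by (i).

The part with $||\eta|-1|\le4\epsilon$ is a finite sum of operators $Y\equiv Q_0YQ_0^\dagger$, with $Q_0$ as in (iii). Each contributes

$$
\operatorname{Tr}\left[(U_f(\tau)Q_0)^\dagger\,\zeta\,U_f(t+\tau)Q_0\,Y\right].
$$

The two propagated cutoffs are located near $s_0\pm\tau$ and $s_0\pm(t+\tau)$. Since $t$ stays away from the multiples of $\mathcal L$, these regions are disjoint for small $\epsilon$, and the trace is negligible.

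Let $Z$ be the part with $|\eta|\le1-3\epsilon$, and consider $u(t')=U_f(t')\zeta v$ for $t'$ near $-\tau$. Rays with $|\omega-1|\le\epsilon$ and $|\eta|\le1-2\epsilon$ cross the layer $y\le3\delta$ at angles bounded away from zero. If they lie in this layer at time $t'$, they are outside it at time $0$. By the adjoint of the localization statement of Sec. 2.2, $u$ is negligible on all these rays, incoming and outgoing, for $2\delta<y<3\delta$. In this range of $(\omega,\eta)$ the wave equation is strictly hyperbolic with respect to $y$. The energy estimate in $y$, which involves no BC [15, Secs. 23.2 and 24.2], shows that $u$ is negligible there down to $y=0$. Thus $ZU_f(-\tau)\zeta\equiv0$.

This proves the third result.

*For an oval and a window avoiding the multiples of $\mathcal L$, the function $F$ equals the sum of the contributions (12) of the POs with lengths in the window, up to $O(k^{-\infty})$ uniformly in $m$. In particular, every peak is the length of a PO or a multiple of $\mathcal L$.*

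## 3 The circle NB

The circle of radius $r_0$ provides an independent check. With $x=kr_0$, its eigenvalues obey $J_{l+1}(x)=\mathcal K^{-1}J_l(x)$, $l\in\mathbb Z$ [7,11]. In terms of Hankel functions this is

$$
\operatorname{Re}\left[H^{(1)}_l(x)-\mathcal KH^{(1)}_{l+1}(x)\right]=0 .
$$

For $j=x\sin\chi$, Debye's expansion gives, up to $O(x^{-2})$,

$$
\partial_j\ln H^{(1)}_j=-i\left(\frac\pi2-\chi\right)+\frac{\sin\chi}{2x\cos^2\chi},\qquad\partial_j^2\ln H^{(1)}_j=\frac i{x\cos\chi}.
$$

To leading order the bracket is $H^{(1)}_l\,(1+i\mathcal Ke^{i\chi})$. The radial round-trip factor of the QB is therefore multiplied by the pure phase $\lambda_{\mathcal K}(\chi)$, in agreement with Eq. (14).

For $m=0$, expansion around $j=l+\frac12$ yields

$$
H^{(1)}_{j-1/2}-H^{(1)}_{j+1/2}=2i\sin\left(\frac\pi4-\frac\chi2\right)H^{(1)}_j\left[1+\frac{i(1+\sin\chi)^2}{8x\cos^3\chi}+O(x^{-2})\right].
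\tag{25}
$$

Doubling the phase of the factor that multiplies $H^{(1)}_j$ reproduces $w_+$ of Eq. (19). Poisson summation over the half-integers $j$ supplies the sign $(-1)^{N_\gamma}$.

In Refs. [10,11], each orientation of a PO of the circle is instead weighted with $[-\cos\theta_\beta+i\sin\theta_\beta\cos\chi]^p[1\pm i\sin\theta_\beta\tan\chi]^p$. The modulus of this factor is

$$
\left[1+\sin^2\theta_\beta\cos^2\theta_\beta\sin^2\chi\tan^2\chi\right]^{p/2}.
\tag{26}
$$

It exceeds one whenever $0<\beta<\infty$ and $\chi\ne0$, and it is unbounded for whispering-gallery orbits. Both Sec. 2.3 and the exact quantization condition give modulus one. The earlier formula is thus incorrect at leading order for fixed intermediate $\beta$, and the additional convergence problem it causes is not a property of the NB.

For the massless circle, the weight of an odd family with winding number $N$, relative to the QB, is

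$$
\frac{|\Xi_\gamma|}k=\frac{p\cos(\pi N/p)}{2kr_0\sin^3(\pi N/p)},\qquad 0<N<p/2 .
\tag{27}
$$

It never vanishes. For the triangle it equals $2/(\sqrt3\,kr_0)$, about one percent at $kr_0=100$. This is consistent with the apparent absence of that peak in Ref. [8]. For $N=1$, however, the coefficient of $1/k$ grows like $p^4$. The $1/k$ term of an odd family vanishes at the positive mass $m=1/[2r_0\sin^2(\pi N/p)]$.

## 4 Neutrino billiards with the shapes of ovals

In this section the mass $0\le m<\infty$ is fixed.

### 4.1 Odd peaks of arbitrary ovals

We use the following facts [20]. The POs with a given number of reflections form a compact set of critical points of $\ell(s)$. Along a sequence of POs of bounded length with $p\to\infty$, all reflections become grazing and the lengths approach $\mathcal L$ times the winding number. The POs that wind once have lengths

$$
\mathcal L-a_1p^{-2}+O(p^{-4}),\qquad a_1=\frac1{24}\left(\oint\kappa^{2/3}ds\right)^3 .
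\tag{28}
$$

For given $p$, the largest of these lengths is the maximal perimeter $T_p$ of an inscribed convex $p$-gon.

We first exclude coincidences of lengths, by an argument used for QBs by Zhou [21]. There is a $p_0$ such that every PO shorter than $\mathcal L$ with more than $p_0$ reflections winds once. By Yomdin's theorem [22], the critical values of a $C^\infty$ function on a compact set have box dimension zero. This applies to the lengths of the POs with at most $p_0$ reflections. By Eq. (28), the $T_p$ with large $p\le M$ are separated by at least a constant times $M^{-3}$. Hence, for every $\varepsilon>0$, only $O(M^\varepsilon)$ of them are among those lengths.

Take any other large $p$, and a window $\varphi\ge0$ with $\varphi(T_p)=1$. If the window is narrow enough, it contains only POs close to the maximal $p$-gons, in their two orientations. For the counterclockwise ones, $N_\gamma=1$ and all $\chi_r$ are close to $\pi/2$, so $\Xi_\gamma<0$. Sections 2.3–2.5 now give

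$$
F(k)\equiv c_p\,k^{p/2-e_p}e^{ikT_p}I(k),\qquad I(k)=\int d^ps\;e^{ik[\ell(s)-T_p]}\,\mathcal C(s;k).
\tag{29}
$$

Here $c_p\ne0$, and $e_p$ is $0$ for even $p$ and $1$ for odd $p$. We have $\ell\le T_p$ on the support of $\mathcal C$. After absorbing a constant phase in $c_p$, Eq. (13) shows that $\mathcal C_0>0$ wherever $\ell=T_p$.

The maxima may be arbitrarily degenerate, so we avoid stationary phase. Suppose that $I(k)$ decays faster than any power, and let $I_J$ be the integral with $\mathcal C$ replaced by $\sum_{j<J}\mathcal C_jk^{-j}$. Then $I_J$ is holomorphic and bounded in $\operatorname{Im}k\le0$, $|k|\ge1$, and it is $O(k^{-J})$ on the positive axis. The function

$$
\exp\left(J\ln k-\frac{iJ}{2\pi}\ln^2k\right)
$$

has modulus $|k|^{J(1-|\arg k|/\pi)}$ in this region. Its product with $I_J$ is bounded on the boundary and grows at most polynomially. By the Phragmén–Lindelöf principle it is bounded, so $I_J(-ix)=O(x^{-J/2})$ as $x\to+\infty$.

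On the other hand, $\operatorname{Re}\mathcal C_0$ is positive near the maxima, and $T_p-\ell$ vanishes at least quadratically at each of them. Therefore

$$
\operatorname{Re}I_J(-ix)=\int d^ps\;e^{-x[T_p-\ell(s)]}\left[\operatorname{Re}\mathcal C_0+O(1/x)\right]\ge c_2\,x^{-p/2}
$$

with $c_2>0$. For $J>p$ this is a contradiction, and we have the fourth result.

*For every oval and every $0\le m<\infty$, the length $T_p$ is a peak, and all POs of this length have exactly $p$ reflections, for all $p\le M$ with $O(M^\varepsilon)$ exceptions. In particular, every massless oval NB has infinitely many peaks that belong only to orbits with an odd number of reflections.*

### 4.2 Hearing the perimeter

Weyl's formula for a massless NB has no perimeter term [7], but the perimeter can be read off the peaks. For $t<\mathcal L$, the peaks in $(0,t]$ are lengths of POs with boundedly many reflections, so they form a set of box dimension zero. By Sec. 4.1, the interval $(0,\mathcal L]$ contains, for large $M$, at least $M/2$ peaks separated by a constant times $M^{-3}$. The peaks in this interval therefore have upper box dimension at least $1/3$.

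*The perimeter of an oval is the smallest $t$ for which the peaks in $(0,t]$ have positive upper box dimension. Thus oval NBs with the same $k_n$ have the same perimeter.*

### 4.3 Generic ovals

Petkov and Stoyanov [23] showed that three properties hold for a residual set of $C^\infty$ ovals. All POs, including repetitions, are nondegenerate. Geometrically distinct primitive POs have incommensurate lengths. A primitive PO that does not retrace itself visits each of its reflection points once.

An orbit with some $\chi_r=0$ retraces itself and has even $p$. For an odd orbit of such an oval, the curvature at any one reflection point therefore enters $\Xi_\gamma$ with a nonzero coefficient. It can be changed while keeping that point and its tangent fixed, which preserves the orbit. For given $p$ there are finitely many POs, and they persist under small deformations. So the condition that all of them are nondegenerate and have $\Xi_\gamma\ne0$ is open and dense for each odd $p$.

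On the intersection of these sets, Eqs. (21), (22) and Sec. 2.5 show that every PO length that is not a multiple of $\mathcal L$ is a peak. The multiples of $\mathcal L$ are limits of such lengths, and the set of peaks is closed.

*For a residual set of ovals, the peaks of the NB are exactly the lengths of all POs, odd and even, together with the multiples of the perimeter.*

## 5 Conclusions

At every mass, a PO contributes to a NB its Gutzwiller term multiplied by $e^{i\Lambda_\gamma}\cos\Upsilon_\gamma$, a factor of modulus at most one. In massless NBs, odd orbits are suppressed by one power of $k$ but are in general present. The signature of a massless NB is therefore the $1/k$ scaling of its odd peaks, with the coefficient (22). For every oval, infinitely many of these peaks are singularities of the exact length spectrum.

Our estimates concern fixed windows of lengths and are not uniform in the number of reflections. For nonconvex billiards they give the contribution of each transversal PO, while the additional contributions of tangent and creeping rays have not been treated. Diffraction at corners is also not covered.
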